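\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Prob{\mathbb{P}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\Bin{\mathrm{Bin}}

\title[Sum-free colorings with any number of colors]{Sum-free colorings of finite abelian groups\\ with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa_{r,G}$ be the largest number of $r$-colorings without a monochromatic solution of $a+b=c$ that a subset of a finite abelian group $G$ can have. For large groups of even order H\`an and Jim\'enez found the extremal sets when $r\le 5$, outlined the cases $r=6,7$, and asked about arbitrary $r$.

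For every $r$ we show that if $G$ has large even order $n$ and at least $r$ largest sum-free sets, then every extremal set is a union of largest sum-free sets and $\kappa_{r,G}=(N+o(1))e^{\Lambda n}$. Here $\Lambda$ and $N$ are given by a finite problem on binary linear codes of length $r$. The statement is false with $0.73r$ largest sum-free sets in place of $r$. More generally, for every group of type I($q$) we determine, asymptotically in $r$, the threshold for $|G/qG|$ above which the extremal sets come from largest sum-free sets and below which they do not.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group of order $n$. A subset of $G$ is \emph{sum-free} if it contains no solution of $a+b=c$, where $a=b$ is allowed. For $A\subset G$ let $\kappa_r(A)$ count the maps $A\to[r]$ all of whose color classes are sum-free, and put
\[\kappa_{r,G}=\max_{A\subset G}\kappa_r(A).\]
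The sets attaining this maximum are called \emph{extremal}.

The study of $\kappa_{r,G}$ was begun by H\`an and Jim\'enez~\cite{HJ}. Recall that $G$ is of \emph{type I($q$)} if $q$ is the least prime divisor of $n$ with $q\equiv2\pmod 3$. For large groups of type I($q$) and $r=2,3$ they proved that the extremal sets are the largest sum-free sets. For large groups of even order and $r=4,5$ they proved that the extremal sets are unions of at most three largest sum-free sets, and they sketched the same for $r=6,7$ when $|G/2G|\ge8$. They asked for an extension to arbitrary $r$, and for an extension to all groups of type I($q$). We address both questions.

The natural lower bounds come from the following construction.

\begin{definition}
A \emph{template} is a tuple $\cF=(F_1,\dots,F_r)$ of sum-free subsets of $G$. Let $d(x)$ be the number of indices $i$ with $x\in F_i$. The \emph{value} of $\cF$ is
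\[V(\cF)=\frac1n\sum_{x\in G}L(d(x)),\qquad\text{where } L(k)=\ln\max\{k,1\}.\]
A template is \emph{full} if all its members are largest sum-free sets. We write $\Lambda$ for the maximum value of a full template, and call the full templates of value $\Lambda$ \emph{optimal}.
\end{definition}

The set $F_1\cup\dots\cup F_r$ has $e^{V(\cF)n}$ colorings in which color $i$ is used only inside $F_i$. Hence $\kappa_{r,G}\ge e^{V(\cF)n}$ for every template.

Suppose that $n$ is even and $|G/2G|=2^\rho$. The largest sum-free sets are then the complements of the $2^\rho-1$ subgroups of index two. So a full template is the same as a homomorphism $G\to\F_2^r$ with no zero coordinate, and $d(x)$ is the Hamming weight of the image of $x$. It follows that $\Lambda$ is the maximum of
\[\lambda(C)=\frac1{|C|}\sum_{w\in C\setminus\{0\}}\ln|w|\]
over the linear codes $C\subset\F_2^r$ of dimension at most $\rho$. We call the maximizers \emph{optimal codes}. They have no zero coordinate, since replacing it by a copy of a nonzero coordinate increases $\lambda$. Let $N_t$ be $|GL_t(\F_2)|$ times the number of optimal codes of dimension $t$.

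Our first result covers every number of colors.

\begin{theorem}\label{thm:even}
Let $r\ge2$, and let $G$ be an abelian group of even order $n\ge n_0(r)$ with at least $r$ largest sum-free sets. Then
\[\kappa_{r,G}=(N+o(1))e^{\Lambda n},\qquad\text{where } N=\max_tN_t.\]
Every extremal set is a union of largest sum-free sets. More precisely, it equals $G\setminus H$ for a subgroup $H$ with $G/H\cong\F_2^t$ and $N_t=N$. Conversely, every set of this form has $(1-o(1))\kappa_{r,G}$ sum-free $r$-colorings.
\end{theorem}

Here are the first case not treated in~\cite{HJ} and an infinite family in which everything is explicit.\footnote{The constant $181440$ given for $r=5$ in the arXiv version of~\cite{HJ} is an overcount. The set in question contains only seven largest sum-free sets, so $N_3\le7^5$.}

\begin{corollary}\label{cor:explicit}
Let $G$ have sufficiently large even order $n$, and let $|G/2G|=2^\rho$.
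\begin{enumerate}
\item If $\rho\ge4$, then $\kappa_{8,G}=(604800+o(1))\,2^{31n/16}$, and every extremal set equals $G\setminus H$ with $G/H\cong\F_2^4$.
\item If $r=2^\rho-1\ge7$, then $\kappa_{r,G}=(r!+o(1))\left(\frac{r+1}2\right)^{rn/(r+1)}$, and $G\setminus2G$ is the only extremal set.
\end{enumerate}
\end{corollary}

For large $r$ we can describe the extremal sets without knowing the optimal codes. They use all largest sum-free sets of $G$ until $\rho$ is linear in $r$, but they never use as many as $r$ independent ones.

\begin{theorem}\label{thm:dimension}
If $r$ is sufficiently large, then the dimension $t$ of every optimal code satisfies
\[\min\{\rho,\,0.42r\}\le t\le0.76r.\]
In particular, if $\log_2r<\rho\le0.42r$ and $n\ge n_0(r)$, then $G\setminus2G$ is the only extremal set.
\end{theorem}

One would like to drop the assumption on the number of largest sum-free sets in Theorem~\ref{thm:even}. This is impossible. Our last theorem locates the point of failure, and does so for all groups of type I($q$). The largest sum-free sets of such a group have density $p=\frac{q+1}{3q}$ by~\cite{DY}, and all of them avoid the subgroup $qG$. For a sum-free set $F$ let
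\[\Delta(F)=1-\frac{|F|}{pn},\qquad\beta(F)=\frac{|F\cap qG|}{|qG|},\qquad\text{and put}\qquad\theta(G)=\frac{\ln3}3\,\max_F\frac{\beta(F)}{\Delta(F)}.\]
The maximum is over the sum-free sets that meet $qG$, and $\theta(G)=0$ if $qG=\{0\}$. We say that $A$ \emph{fits} a template if
\[\{x:d(x)\ge2\}\subset A\subset\{x:d(x)\ge1\}.\]
Let $N(A)$ be the number of optimal templates that $A$ fits, and let $N=\max_AN(A)$. We will see that this agrees with the earlier definition when $q=2$. Both $\Lambda$ and $N$ depend only on $q$, $r$ and $|G/qG|$.

\begin{theorem}\label{thm:threshold}
Let $q\equiv2\pmod3$ be a prime, let $\eps>0$ and let $r\ge r_0(q,\eps)$. Let $G$ be a group of type I($q$) and order $n\ge n_0(q,\eps,r)$.
\begin{enumerate}
\item\label{it:above} If $|G/qG|\ge(\theta(G)+\eps)r$, then $\kappa_{r,G}=(N+o(1))e^{\Lambda n}$ with $1\le N\le q^{r^2}$, and every extremal set fits exactly $N$ optimal templates.
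\item\label{it:below} If $|G/qG|\le(\theta(G)-\eps)r$, then $\kappa_{r,G}\ge e^{(\Lambda+\eta)n}$, and every extremal set has at least $\eta n$ elements that lie in no largest sum-free set. Here $\eta=\eta(q,\eps,r)>0$.
\end{enumerate}
\end{theorem}

We have $\frac1{10}<\theta(G)<\frac15(q+1)^2$ whenever $qG\ne\{0\}$. For even $n$ we have $\theta(G)\le\frac23\ln3=0.7324\dots$, with equality if $5\mid n$ (see Section~\ref{sec:groups}). So for large $r$ the words ``at least $r$'' in Theorem~\ref{thm:even} can be replaced by ``at least $0.74r$'', but not by ``at least $0.73r$''.

\subsection{Related results}
The problem is an arithmetic version of a question of Erd\H{o}s and Rothschild on edge colorings without monochromatic cliques. For triangles, two colors were settled by Yuster~\cite{Yuster}, three by Alon, Balogh, Keevash and Sudakov~\cite{ABKS}, and four by Pikhurko and Yilma~\cite{PY}. Botler et al.~\cite{Botler} treated five colors approximately and found the extremal graphs for six, and Pikhurko and Staden~\cite{PS} settled seven. Pikhurko, Staden and Yilma~\cite{PSY} expressed the exponential growth rate in the graph problem by a finite optimization problem.

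Liu, Sharifzadeh and Staden~\cite{LSS} studied sum-free colorings of subsets of $\{1,\dots,n\}$ for $r\le5$. The reduction of the exponential growth rate to the maximum of $V$ over all templates appears in their paper and, for groups, in~\cite{HJ}. Maximizing $\lambda$ among codes of a given size is an energy minimization problem of the kind considered by Ashikhmin and Barg~\cite{AB} and by Cohn and Zhao~\cite{CZ}.

\section{Outline of the proofs and stability theorems}\label{sec:outline}

From now on $G$ is of type I($q$), and
\[K=qG,\qquad Q=|G/K|,\qquad U=G\setminus K.\]
The average of a function on $G$ is denoted by $\E$. For a template we write $\Delta_i=\Delta(F_i)$ and $\beta_i=\beta(F_i)$.

As in~\cite{HJ,LSS}, we start from containers. Green and Ruzsa~\cite[Proposition~2.1]{GR} construct a family of $e^{o(n)}$ subsets of $G$, each with $o(n^2)$ solutions of $a+b=c$, such that every sum-free set lies in one of them. By Green's removal lemma~\cite[Theorem~1.5]{Green}, each of these sets becomes sum-free after $o(n)$ elements are deleted. Applying this to each color class gives the following.

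\begin{observation}\label{obs:container}
Fix $r$ and let $A\subset G$. To each sum-free $r$-coloring $\phi$ of $A$ one can assign a template $\cF$, from a family of size $e^{o(n)}$, such that $X=\{x\in A:x\notin F_{\phi(x)}\}$ has size $o(n)$. There are $e^{o(n)}$ possible triples $(\cF,X,\phi|_X)$, and the number of colorings with a given triple is at most
\[\prod_{x\in A\setminus X}d(x)\le\exp\Big(\sum_{x\in A}L(d(x))\Big)\le e^{V(\cF)n}.\]
\end{observation}

Call a sum-free set \emph{tame} if it lies in a largest sum-free set, and \emph{wild} otherwise. The main task is to rule out wild sets.

\begin{definition}
The pair $(G,r)$ is \emph{$\eta$-stable} if
\begin{enumerate}
\item[(S1)] every template with a wild member has value at most $\Lambda-\eta$, and
\item[(S2)] in every optimal template at most $n/(4q)$ elements have $d(x)=1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:stabeven}
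For every $r\ge2$ there is $\eta>0$ such that $(G,r)$ is $\eta$-stable whenever $q=2$ and $Q>r$.
\end{theorem}

\begin{theorem}\label{thm:stabq}
Given $q$, $\eps>0$ and $r\ge r_0(q,\eps)$, there is $\eta>0$ such that the following holds.
\begin{enumerate}
\item If $Q\ge(\theta(G)+\eps)r$, then $(G,r)$ is $\eta$-stable.
\item If $Q\le(\theta(G)-\eps)r$, then some template has value at least $\Lambda_U+\eta$, where $\Lambda_U\ge\Lambda$ is the maximum value of a template with all members inside $U$.
\end{enumerate}
\end{theorem}

For few colors it is enough to count elements, as in~\cite{HJ}, using
\begin{equation}\label{eq:three}
L(k)\le\tfrac{\ln3}3\,k,\qquad\text{with equality only for }k\in\{0,3\}.
\end{equation}
This cannot work for many colors. When $q=2$, the smaller size of a wild member may cost only about $1/(5r)$ in value, while the fluctuations of $d$ can cost about $1/(2r)$ even in an optimal template. We have to show that wild members cannot pay for themselves, either by damping these fluctuations or by covering $K$.

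To measure the fluctuations let $M=pr$, and for an integer $k\ge0$ put
\[y=\frac kM-1,\qquad\psi(k)=\ln M+y-L(k).\]
Then $\psi(0)=\ln M-1$, and for $k\ge1$
\begin{equation}\label{eq:psi}
\psi(k)=y-\ln(1+y)=y^2\int_0^1\frac{s\,ds}{1+sy}.
\end{equation}
The integral is a decreasing convex function of $y$. Note that $\psi\ge0$ if $M\ge e$. For a template we take $k=d(x)$, so that $y$ becomes a function on $G$ with $y\ge-1$ and $\E y=-\frac1r\sum_i\Delta_i$. Set
\[V_0=\Big(1-\frac1Q\Big)\ln M+\frac1Q,\qquad\Psi=\E[\one_U\psi(d)].\]
Since $\E[\one_Uy]\le\E y+1/Q$, we obtain the basic inequality
\begin{equation}\label{eq:basic}
V(\cF)\le V_0-\frac1r\sum_i\Delta_i-\Psi+\E[\one_KL(d)],\qquad\text{where}\quad\E[\one_KL(d)]\le\frac{\ln3}{3Q}\sum_i\beta_i.
\end{equation}
It will be compared with the following lower bound, which is proved at the end of Section~\ref{sec:groups}.

\begin{proposition}\label{prop:lower}
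If $q=2$ and $Q>r\ge10$, then $r(V_0-\Lambda)\le0.65\,(1-r/Q)$.
\end{proposition}

For even order, a second moment argument then excludes two or more wild members. A single wild member is handled by writing its distribution over the cosets of $K$ as an average of sum-free sets in a binary space, where a much stronger structure theorem holds. This is done in Section~\ref{sec:stability}. In Section~\ref{sec:exact} we pass from stability to the extremal sets.

\section{Group theoretic facts}\label{sec:groups}

Write $q=3k+2$ and $I=\{k+1,\dots,2k+1\}\subset\Z_q$, and note that $I+I=\Z_q\setminus I$. For a homomorphism $\chi:G\to\Z_q$ let $B_\chi=\chi^{-1}(I)$, so that $B_0=\emptyset$.

\begin{lemma}[Green and Ruzsa {\cite[Section~5]{GR}}]\label{lem:GR}
Every sum-free subset of $G$ with more than $\big(\frac13+\frac1{3(q+1)}\big)n$ elements lies in some $B_\chi$.
\end{lemma}

Thus the largest sum-free sets are the sets $B_\chi$ with $\chi\ne0$, and every wild set satisfies
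\begin{equation}\label{eq:gap}
\Delta(F)\ge(q+1)^{-2}.
\end{equation}
A sum-free set has density at most $1/2$ in any subgroup, so $\beta(F)\le1/2$ and $\theta(G)\le\frac{\ln3}6(q+1)^2$. Every nontrivial finite abelian group has a sum-free subset of density at least $2/7$ (see~\cite{GR}). Taking such a subset of $K$ gives $\theta(G)\ge\frac2{21}\ln3$ when $K\ne\{0\}$.

Two distinct largest sum-free sets $B,B'$ satisfy
\begin{equation}\label{eq:distinct}
|B\setminus B'|\ge\frac n{2q}.
\end{equation}
Indeed, the left side is at least $n/q$ if the two homomorphisms have the same kernel, and it equals $p(1-p)n$ otherwise.

The \emph{kernel} of a full template $(B_{\chi_1},\dots,B_{\chi_r})$ is the subgroup $\bigcap_i\ker\chi_i$. It contains $K$ and has index at most $q^r$. The function $d$ vanishes on it and is constant on its cosets.

\begin{lemma}\label{lem:kernel}
Let $r\ge2$ and let $\cB$ be an optimal template with kernel $H$. If $J\supset K$ is a subgroup on which $d\le1$, then $J\subset H$. In particular, if $q=2$, then $d\ge2$ on $G\setminus H$.
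\end{lemma}

\begin{proof}
Passing to $G/K$, we may assume that $G$ is a vector space. Write $G=J\oplus Y$. For a linear map $T:Y\to J$ define $\chi_i^T(x+v)=\chi_i(Tv+v)$ for $x\in J$ and $v\in Y$, and let $\cB^T$ consist of the sets $B_{\chi_i^T}$.

Choose $T$ uniformly at random. For $v\ne0$ the point $Tv+v$ is uniform on $J+v$, and the coset $J$ contributes nothing to the value of $\cB$ or of $\cB^T$. So the expected value of $V(\cB^T)$ is $\Lambda$. As $V(\cB^T)\le\Lambda$ for all $T$, equality holds for all $T$.

If some $\chi_i$ does not vanish on $J$, we can choose $T$ with $\chi_i(Tv)=-\chi_i(v)$ for all $v$. Then $\cB^T$ has an empty member. Replacing it by a copy of a nonempty member increases the value, a contradiction.

For the last statement, suppose that $q=2$ and $d(x)\le1$, and take $J=H\cup(x+H)$.
\end{proof}

\subsection*{Even order groups}
In the rest of this section $q=2$. We need the following consequence of the classification of large caps in binary spaces.

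\begin{theorem}[Davydov and Tombak~\cite{DT}]\label{thm:DT}
A sum-free subset of $\F_2^m$ of density greater than $5/16$ lies in the complement of a subgroup of index two.
\end{theorem}

For $F\subset G$ let $h_F=1-2\cdot\one_F$, so that $\E h_F=\Delta(F)$. If $B$ is a largest sum-free set, then $h_B$ is a character. The first part of the next lemma is essentially in~\cite{HJ}. The second part limits the negative correlation between a wild set and a largest one.

\begin{lemma}\label{lem:wild}
Let $F$ be wild and let $\Delta=\Delta(F)$.
\begin{enumerate}
\item We have $\Delta\ge1/5$, and if $\Delta<1/4$ then $\beta(F)\le2/5$.
\item Every largest sum-free set $B$ satisfies $\E[h_Fh_B]\ge-\xi(\Delta)$, where
\[\xi(\Delta)=\begin{cases}\Delta-\frac15&\text{if }\Delta\le\frac25,\\[2pt] \min\{3\Delta-1,\frac12\}&\text{if }\Delta\ge\frac25.\end{cases}\]
\end{enumerate}
\end{lemma}

\begin{proof}
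Let $S$ be a nonempty sum-free set in any finite abelian group. Let $J$ be the stabilizer of $S+S$, and let $\ell$ be its index. The set $S+J$ is disjoint from $S+S$, hence sum-free, and Kneser's theorem gives $|S+S|\ge2|S+J|-|J|$. So $S$ meets at most $\lfloor(\ell+1)/3\rfloor$ cosets of $J$. If $S$ has density greater than $3/8$, then either $\ell=2$ and $S$ avoids $J$, or $\ell=5$ and $S$ lies in two cosets of $J$. Since $2G$ maps onto every quotient of order five, the first part follows.

For the second part let $G_0=G\setminus B$ and $F_0=F\cap G_0$. Put $\alpha=|F|/n$ and $a=|F_0|/|G_0|$. Then
\[-\E[h_Fh_B]=2(a-\alpha)=2a-1+\Delta.\]
As $\alpha\ge a/2$, this is at most $a\le1/2$. If $a\le2/5$, it is also at most $\Delta-1/5$, and we are done. So assume that $a>2/5$. It now suffices to prove that $a\le\Delta$, that is, $\alpha\le(1-a)/2$.

By the first paragraph $F_0\subset D_0=G_0\setminus J$ for some subgroup $J$ of index two in $G_0$. Let $b=|D_0\setminus F_0|=(\frac14-\frac a2)n$, and let $D_1,D_2$ be the two cosets of $J$ in $B$.

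Suppose that $F$ meets both $D_1$ and $D_2$. For $x\in F\cap D_1$ the set $x+F_0\subset D_2$ avoids $F$, so $|F\cap D_2|\le b$. Likewise $|F\cap D_1|\le b$.

Otherwise, say, $F\subset D_0\cup D_1$. Since $F$ is wild, $G/J$ is not $\F_2^2$. So $G/J\cong\Z_4$ and $D_1+D_1=D_0$. For $x\in F\cap D_1$ we then have $x+(F\cap D_1)\subset D_0\setminus F_0$, so $|F\cap D_1|\le b$.

In both cases $|F|\le an/2+2b=(1-a)n/2$.
\end{proof}

The first part gives $\beta(F)\le2\Delta(F)$, and so $\theta(G)\le\frac23\ln3$. If $5\mid n$, then the preimage of $\{2,3\}$ under a surjective homomorphism $G\to\Z_5$ attains equality.

For the lower bounds we use the following code $C_r$. Write $r=\sum_{j<t}r_j2^j$ in binary, with $r_{t-1}=1$, and number the coordinates of $\F_2^t$ from $0$ to $t-1$. Take the $r$ nonzero vectors $v\in\F_2^t$ whose last nonzero coordinate has an index $j$ with $r_j=1$. The code $C_r$ consists of the words $(x\cdot v)_v$ with $x\in\F_2^t$. If the first nonzero coordinate of $x$ has index $i$, then the corresponding word has weight
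\begin{equation}\label{eq:weights}
r_i2^i+\frac12\sum_{j>i}r_j2^j>\frac r3.
\end{equation}
For the inequality, note that the weight is at least $r/2$ if $r_i=1$, and that $r>3\sum_{j<i}r_j2^j$ if $r_i=0$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Here $M=r/2$. Define the affine function
\[f(s)=(1-s)\ln M+s-0.65\Big(\frac1r-s\Big).\]
We must show that $\Lambda\ge f(1/Q)$. For a word $w$ we write $y=|w|/M-1$.

Let $Q_0=|C_r|$. This is the least power of two exceeding $r$, so $Q_0\le Q$. The coordinates of $C_r$ are distinct nonzero functionals, so $y$ has mean $0$ and mean square $1/r$ on $C_r$. Nonzero words have $y>-1/3$ by~\eqref{eq:weights}, and then~\eqref{eq:psi} gives $\psi\le9(\ln\frac32-\frac13)y^2\le0.65y^2$. Hence $\lambda(C_r)\ge f(1/Q_0)$.

Next we show that $\lambda(\F_2^r)\ge f(0)$. By symmetry, $\ln M-\lambda(\F_2^r)$ is the mean over $\F_2^r$ of
\[\Phi=\ln M-\tfrac12\big(L(|w|)+L(r-|w|)\big).\]
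We claim that $\Phi\le\frac12y^2+\frac r{20}y^4$. If $|y|=1$, then $\Phi=\frac12\ln\frac r4\le\frac12+\frac r{20}$. Otherwise $|y|\le1-2/r$ and
\[\Phi=-\tfrac12\ln(1-y^2)=\tfrac12y^2+a(|y|)\,y^4,\qquad\text{where } a(s)=\sum_{j\ge0}\frac{s^{2j}}{2j+4}.\]
The coefficients of $a$ decrease, so $(1-s^2)a(s)$ decreases on $[0,1)$, and so does $(1-s)a(s)$. At $s=4/5$ the latter equals $0.093\ldots<1/10$. As $r\ge10$, we get $a(|y|)\le a(1-2/r)\le r/20$, which proves the claim. On $\F_2^r$ the mean of $y^2$ is $1/r$ and the mean of $y^4$ is at most $3/r^2$. So the mean of $\Phi$ is at most $0.65/r$, as required.

Finally, identify $C_r$ with a subspace of $G/K$, and extend its inclusion in $\F_2^r$ to a uniformly random linear map $G/K\to\F_2^r$. Every point outside the subspace has a uniform image. Therefore
\[\Lambda\ge\frac{Q_0}Q\,f(1/Q_0)+\Big(1-\frac{Q_0}Q\Big)f(0)=f(1/Q).\qedhere\]
\end{proof}

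\section{Proofs of stability: Theorems~\ref{thm:stabeven} and~\ref{thm:stabq}}\label{sec:stability}

Both proofs compare a template with one in which some members have been replaced. We first state the two estimates that control the effect of a replacement, and prove them at the end of the section. Let $\delta(k)=L(k+1)-L(k)$. Thus $\delta(0)=0$, and $\delta(k)=\ln(1+1/k)$ for $k\ge1$.

\begin{lemma}\label{lem:pointwise}
If $M\ge5$, then
\[M\delta(k)\ge\tfrac78-\tfrac75M\psi(k)\quad(k\ge0)\qquad\text{and}\qquad M\delta(k-1)\le1.28+\tfrac75M\psi(k)\quad(k\ge1).\]
\end{lemma}

\begin{lemma}\label{lem:replace}
Fix $R>0$ and let $r\to\infty$. Suppose that a template satisfies $\Psi\le R/r$, and that replacing at most $R$ of its members changes $d$ to $d'$. Then
\[\E\big[\one_U(L(d')-L(d))\big]=\frac1M\,\E\big[\one_U(d'-d)\big]+o(1/r),\]
uniformly in the group and the templates.
\end{lemma}

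\begin{proof}[Proof of Theorem~\ref{thm:stabeven}]
Property (S2) follows from Lemma~\ref{lem:kernel}. For (S1) let $\cF$ have $m\ge1$ wild members and value $V$. We may assume that the other members are largest sum-free sets, so that $\Delta_i=\beta_i=0$ for them.

\medskip\noindent\emph{Case 1: $r\le6$.}
By Lemma~\ref{lem:wild} we have $\E d\le r/2-1/10$. We bound $V$ by~\eqref{eq:three}, or by $L(d)\le\frac{\ln2}2d$ if $r=2$. To bound $\Lambda$ we use the repetition code for $r=2,3$, the code spanned by $1110$ and $0111$ for $r=4$, and $C_r$ for $r=5,6$. The following table finishes this case.
\[\begin{array}{c|ccccc}
r&2&3&4&5&6\\\hline
\text{nonzero weights}&2&3&2,3,3&2,2,3,3,3,3,4&3,3,3,3,4,4,4\\
\Lambda\ge&0.346&0.549&0.722&0.895&1.069\\
V\le&0.312&0.513&0.696&0.879&1.062
\end{array}\]

\medskip\noindent\emph{A second moment bound for $r\ge7$.}
Let $c=1/4$ if $r=7$, and $c=1-\ln2=0.3068\dots$ if $r\ge8$. By~\eqref{eq:psi} and $\psi(0)=\ln(r/2)-1$ we have $\psi(k)\ge cy^2$ for $0\le k\le r$.

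Write $h_i=h_{F_i}$, so that $ry=-\sum_ih_i$. We bound the terms $\E[h_ih_j]$ with $i\ne j$. They are nonnegative if neither member is wild, and Lemma~\ref{lem:wild} applies if exactly one is. The sum over the ordered pairs of distinct wild indices is at least $-\nu m$, where $\nu=3/5$ if $m=2$ and $\nu=1$ otherwise. For $m=2$ this holds because $\E[h_ih_j]\ge1-2(|F_i|+|F_j|)/n\ge-3/5$. In general it holds because the square of the sum of the wild $h_i$ is nonnegative. Altogether
\begin{equation}\label{eq:second}
\sum_i\Delta_i+cr\,\E y^2\ge c+\sum_{i\text{ wild}}\tau_i,\qquad\text{where }\tau_i=\Delta_i-\frac cr\big(2(r-1)\xi(\Delta_i)+\nu\big).
\end{equation}
If $\Delta_i\le2/5$, then
\begin{equation}\label{eq:tau}
\tau_i\ge\frac15+(1-2c)\Big(\Delta_i-\frac15\Big)-\frac{c\nu}r.
\end{equation}
If $\Delta_i\ge2/5$, then $\tau_i>0.193$. Indeed, as a function of $\Delta_i$ it is affine on $[\frac25,\frac12]$ and increasing beyond. At $\frac25$ it exceeds $0.23$ by~\eqref{eq:tau}, and at $\frac12$ it is at least $\frac12-c$. In particular $\tau_i\ge0.16$ for every wild member.

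\medskip\noindent\emph{Case 2: $r\in\{7,8,9\}$.}
By~\eqref{eq:second},
\[r(\ln M-V)=\sum_i\Delta_i+r\,\E\psi(d)\ge c+0.16.\]
This is at least $0.41$ for $r=7$ and at least $0.466$ for $r=8,9$. On the other hand,~\eqref{eq:weights} gives
\[\lambda(C_7)=\tfrac78\ln4,\qquad\lambda(C_8)=\tfrac1{16}(14\ln4+\ln8),\qquad\lambda(C_9)=\tfrac1{16}(6\ln4+8\ln5+\ln8).\]
So $r(\ln M-\Lambda)$ is at most $0.279$, $0.347$ and $0.446$, respectively, and (S1) follows.

\medskip\noindent\emph{Case 3: $r\ge10$ and $m\ge2$.}
Put $z=r/Q<1$. If $m=2$, then both $\tau_i$ exceed $0.18$. So $\sum\tau_i\ge0.36$ for all $m\ge2$. Moreover, every wild member satisfies
\[\tau_i\ge\tfrac{\ln3}3\,\beta_i+0.005.\]
Indeed, if $\Delta_i<1/4$, then $\beta_i\le2/5$ and $\tau_i\ge0.16$. If $\Delta_i\ge1/4$, then $\frac{\ln3}3\beta_i\le\frac{\ln3}6<0.1832$ and $\tau_i>0.1886$.

Since $y^2\le1$, we have $r\Psi\ge cr\,\E y^2-cz$. Now~\eqref{eq:basic} and~\eqref{eq:second} give
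\[r(V_0-V)\ge c(1-z)+\sum_{i\text{ wild}}\Big(\tau_i-z\tfrac{\ln3}3\beta_i\Big)\ge(c+0.36)(1-z)+0.01z.\]
As $c+0.36>0.66$, Proposition~\ref{prop:lower} yields $r(\Lambda-V)\ge0.01$.

\medskip\noindent\emph{Case 4: $r\ge10$ and $m=1$.}
Let the template be $(B_{\chi_1},\dots,B_{\chi_{r-1}},F)$, and keep $z=r/Q$. We view $d_0=d-\one_F$ as a function on $\Gamma=G/K$. For $f:\Gamma\to[0,1]$ define
\[W(f)=\E[L(d_0)+f\,\delta(d_0)].\]
This is affine and nondecreasing in $f$. We have $W(\one_{B_\chi})\le\Lambda$ for all $\chi$. Also $V=W(g)$, where $g(v)$ is the density of $F$ in the coset $v$.

Let $\cS$ be the span of $\chi_1,\dots,\chi_{r-1}$. If $\chi\in\cS\setminus\{0\}$, then $1\le d_0\le r-1$ on $B_\chi$, and so
\begin{equation}\label{eq:inspan}
W(f)\le\Lambda-\delta(r-1)\big(\tfrac12-\E f\big)\qquad\text{for all }f\le\one_{B_\chi}.
\end{equation}
A point with $d_0\ge1$ lies in $B_\chi$ for exactly half of all $\chi\in\cS$. Hence $W(\frac12)$ is the average of $W(\one_{B_\chi})$ over $\cS$. The term $\chi=0$ is $W(0)$, which is bounded by~\eqref{eq:inspan}, and we get
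\begin{equation}\label{eq:half}
W(\tfrac12)\le\Lambda-2^{-r}\delta(r-1).
\end{equation}
If $\chi\notin\cS$, then $\chi$ is independent of $d_0$, so $W(\one_{B_\chi})=W(\frac12)$.

We now round $g$. For $s\in(\frac12,1)$ let
\[g_s(v)=\begin{cases}1&\text{if }g(v)>s,\\ \frac12&\text{if }1-s<g(v)\le s,\\ 0&\text{otherwise.}\end{cases}\]
The average of $g_s$ over $s\in(\frac12,1)$ is $g$. The function $g_s$ gives the densities in the fibers over $\Gamma$ of the set
\[S_s=\big\{(v,b)\in\Gamma\times\F_2:\ g_s(v)=1,\ \text{ or }\ g_s(v)=\tfrac12\text{ and }b=1\big\}.\]

The set $S_s$ is sum-free. Suppose that three of its elements, not necessarily distinct, sum to zero, and let $v_1,v_2,v_3$ be their first coordinates. One of them has last coordinate $0$. So we may assume that $g(v_1)>s$, while $g(v_2),g(v_3)>1-s$. Pick $x\in F\cap v_3$. Then $x+(F\cap v_1)$ and $F\cap v_2$ are disjoint subsets of the coset $v_2$. Hence $g(v_1)+g(v_2)\le1$, a contradiction.

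We claim that there is $\eta'=\eta'(r)>0$ such that
\begin{equation}\label{eq:rounded}
W(g_s)\le\Lambda-\eta'\big(\tfrac12-\E g_s\big)\qquad\text{for all }s.
\end{equation}
Averaging over $s$ and using $\E g\le2/5$ then gives $V\le\Lambda-\eta'/10$, as required.

If $\E g_s>5/16$, then by Theorem~\ref{thm:DT} some linear functional equals $1$ on $S_s$. According to whether it involves the last coordinate, we have $g_s\le\frac12$, or $g_s\le\one_{B_\chi}$ for some $\chi\ne0$. In both cases~\eqref{eq:rounded} follows from~\eqref{eq:inspan} and~\eqref{eq:half}.

So let $\E g_s\le5/16$, and put $D=r(\Lambda-W(g_s))$. We work in $\Gamma\times\F_2$ with $\tilde d=d_0+\one_{S_s}$, so that $W(g_s)=\E L(\tilde d)$. Let $\tilde U=(\Gamma\setminus\{0\})\times\F_2$ and $\tilde\Psi=\E[\one_{\tilde U}\psi(\tilde d)]$. The complement of $\tilde U$ has density $1/Q$, and $L(\tilde d)$ vanishes there. The derivation of~\eqref{eq:basic} therefore gives $r(V_0-W(g_s))\ge\frac38+r\tilde\Psi$. By Proposition~\ref{prop:lower},
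\[r\tilde\Psi\le D+0.275-0.65z.\]
On the other hand, $W(\frac12)\le\Lambda$ and Lemma~\ref{lem:pointwise} give
\begin{align*}
D\ge r\big(W(\tfrac12)-W(g_s)\big)&=\E\big[\one_{\tilde U\setminus S_s}M\delta(\tilde d)\big]-\E\big[\one_{\tilde U\cap S_s}M\delta(\tilde d-1)\big]\\
&\ge\frac78\Big(\frac{11}{16}-\frac1Q\Big)-1.28\cdot\frac5{16}-0.7\,r\tilde\Psi\\
&\ge0.2015-0.1z-0.7(D+0.275-0.65z).
\end{align*}
Thus $1.7D\ge0.009$, which proves~\eqref{eq:rounded} and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stabq}]
In this proof asymptotic notation refers to $r\to\infty$, with constants depending on $q$ and $\eps$. Write $\theta=\theta(G)$, and recall that $\theta=O(1)$.

Choose $\chi_1,\dots,\chi_r$ independently and uniformly at random. For each $x\in U$ the number $d(x)$ then has distribution $\Bin(r,p)$. Under this distribution $\psi$ has mean $O(1/r)$. Indeed, $\psi\le y^2$ for $y\ge-1/2$, while the event $y<-1/2$ is exponentially unlikely and $\psi\le\ln r$ on it. Hence
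\begin{equation}\label{eq:random}
\Lambda\ge V_0-\frac1Q-O(1/r).
\end{equation}

(1) Here $1/Q=O(1/r)$ and $\frac1r-\frac\theta Q=\Omega(1/r)$. Let $\cF$ have value at least $\Lambda-1/r$, and enlarge its tame members to largest sum-free sets. By the definition of $\theta$ we have $\frac{\ln3}3\beta_i\le\theta\Delta_i$ for all $i$. So~\eqref{eq:basic} and~\eqref{eq:random} give
\[\Big(\frac1r-\frac\theta Q\Big)\sum_i\Delta_i+\Psi=O(1/r).\]
In particular $\Psi=O(1/r)$. Applied to an optimal template this proves (S2), because $d=0$ on $K$ and $\psi(1)\to\infty$.

By~\eqref{eq:gap} we also see that $\cF$ has $O(1)$ wild members. Replace each of them by an arbitrary largest sum-free set. Then $\E[\one_U(d'-d)]\ge p\sum_i\Delta_i$, and the loss on $K$ is at most $\frac\theta Q\sum_i\Delta_i$. Lemma~\ref{lem:replace} yields
\[\Lambda\ge V(\cF)+\Big(\frac1r-\frac\theta Q\Big)\sum_i\Delta_i-o(1/r).\]
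If there is a wild member, the right side is $V(\cF)+\Omega(1/r)$ by~\eqref{eq:gap}. This proves (S1).

(2) Note that $\theta>\eps$. Let $F$ attain the maximum in the definition of $\theta$, and let $\cF$ be a template inside $U$ of value $\Lambda_U$. We replace three members of $\cF$ by copies of $F$. On $K$ this gains
\[\frac{\beta(F)\ln3}Q=\frac{3\theta\Delta(F)}Q.\]

Suppose first that $Q\le\eps r/(2(q+1)^2)$. By~\eqref{eq:gap} the gain is then at least $6/r$. In any template, the losses caused by emptying one member sum, over all members, to $\E[\one_{d\ge1}\,d\,\delta(d-1)]\le2\ln2$. So three members can be emptied one after another at a total cost of at most $6\ln2/(r-2)<5/r$. Replacing these three by $F$ increases the value by at least $1/r$.

Otherwise $1/Q=O(1/r)$, and $\Psi=O(1/r)$ by~\eqref{eq:basic} and~\eqref{eq:random}. Replace any three members. Then $\E[\one_U(d'-d)]\ge-3p\Delta(F)-3/Q$. By Lemma~\ref{lem:replace} the value increases by at least
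\[3\Delta(F)\Big(\frac\theta Q-\frac1r\Big)-o(1/r)=\Omega(1/r).\qedhere\]
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:pointwise} and Lemma~\ref{lem:replace}}

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
For $k\ge1$ and real $\sigma$ consider
\[f(M)=\tfrac75M\psi(k)-\sigma M=\tfrac75\big(M\ln(M/k)-M+k\big)-\sigma M\]
as a function of $M>0$. It is convex, and its minimum $\frac75k(1-e^{5\sigma/7})$ is attained at $M=ke^{5\sigma/7}$.

For the first inequality take $\sigma=-\delta(k)$. The minimum is $\frac75k\big(1-(1+1/k)^{-5/7}\big)$. It increases with $k$, by concavity of $1-(1+s)^{-5/7}$, and it exceeds $0.8757$ for $k=6$. For $1\le k\le5$ we already have $M\delta(k)\ge5\ln\frac65>\frac78$. For $k=0$ we have $\frac75M\psi(0)\ge7(\ln5-1)>\frac78$.

The second inequality is trivial for $k=1$. For $k\ge2$ take $\sigma=\delta(k-1)$. The minimum is $-\frac75k\big((1-1/k)^{-5/7}-1\big)$. It increases with $k$, by convexity of $(1-s)^{-5/7}$, and it exceeds $-1.278$ for $k=4$. For $k=2,3$ the minimum is attained at some $M<5$. So for $M\ge5$ we have $f(M)\ge f(5)>-1.252$ in both cases.
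\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
We have $|d'-d|\le R$ and $r/3<M\le r/2$. Let $Z=|L(d')-L(d)-(d'-d)/M|$. There are three ranges.
\begin{itemize}
\item If $|y|\le r^{-1/4}$, then $Z=O(r^{-5/4})$ by the mean value theorem.
\item If $|y|>r^{-1/4}$ and $d\ge r^{3/4}$, then $Z=O(r^{-3/4})$, while $\psi(d)=\Omega(r^{-1/2})$ by~\eqref{eq:psi}.
\item If $d<r^{3/4}$, then $Z=O(1)$, while $\psi(d)=\Omega(\ln r)$.
\end{itemize}
So $Z=O(r^{-5/4}+\psi(d)/\ln r)$ everywhere, and $\E[\one_UZ]=o(1/r)$.
\end{proof}

\section{Exact results}\label{sec:exact}

The next proposition turns stability into a count. The pairing argument that removes the exceptional set $X$ is the one used in~\cite{GR,HJ}. Lemma~\ref{lem:kernel} lets us complete the count without knowing the optimal templates.

\begin{proposition}\label{prop:exact}
Fix $q$, $r\ge2$ and $\eta>0$, and let $(G,r)$ be $\eta$-stable. Then $1\le N\le q^{r^2}$, and as $n\to\infty$ every $A\subset G$ satisfies
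\[N(A)-o(1)\le\kappa_r(A)\,e^{-\Lambda n}\le\frac{N+N(A)}2+o(1).\]
In particular $\kappa_{r,G}=(N+o(1))e^{\Lambda n}$, and for large $n$ every extremal set has $N(A)=N$.
\end{proposition}

\begin{proof}
Let $\sigma=q^{-2r}/2$, and note that $\sigma\le1/(16q)$. Call an optimal template \emph{near} $A$ if $A\subset\{d\ge1\}$ and $|\{d\ge2\}\setminus A|<\sigma n$.

Suppose that $\cB$ and $\cB'$ are both near $A$, with kernels $H,H'$ and functions $d,d'$. The set $\{d\ge2\}\setminus\{d'\ge1\}$ is a union of cosets of $H\cap H'$ and has fewer than $\sigma n$ elements. So it is empty. In particular $d\le1$ on $H'$, and Lemma~\ref{lem:kernel} gives $H'\subset H$. By symmetry $H=H'$. Hence at most $q^{r^2}$ templates are near $A$, and so $N\le q^{r^2}$. Clearly $N\ge1$. We also see that the intersection of the sets $\{d\ge1\}$, over the templates near $A$, fits each of these templates. Thus at most $N$ templates are near $A$.

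\emph{The upper bound.} Consider a triple $(\cF,X,\phi|_X)$ from Observation~\ref{obs:container}. We may discard all triples that account for at most $e^{\Lambda n-\Omega(n)}$ colorings. By (S1) this removes the templates with a wild member. In the remaining ones we enlarge all members to largest sum-free sets, which only shrinks $X$. The value of a full template is determined by the image of $(\chi_1,\dots,\chi_r)$ in $\F_q^r$, so it lies in a finite set depending only on $q$ and $r$. We may therefore assume that $\cF=(B_1,\dots,B_r)$ is optimal. Since
\begin{equation}\label{eq:missing}
\prod_{x\in A\setminus X}d(x)\le2^{-|\{d\ge2\}\setminus A|}e^{\Lambda n},
\end{equation}
we may also assume that $|\{d\ge2\}\setminus A|<\sigma n$.

Suppose that $x\in X$ has color $i$, so $x\notin B_i$. As $I+I=\Z_q\setminus I$, at least $n/q$ elements $a$ satisfy $a,x-a\in B_i$. By (S2), at most $n/(4q)+\sigma n+|X|\le n/(3q)$ elements of $B_i$ lie outside $A\setminus X$. So $B_i\cap(A\setminus X)$ contains at least $n/(6q)$ disjoint sets $\{a,x-a\}$, some of which may be singletons. None of them can be colored entirely with $i$. This leaves at most $(1-r^{-2})^{n/(6q)}e^{\Lambda n}$ colorings, and the triple can be discarded.

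What remains are triples with $X=\emptyset$, whose template is near $A$. By~\eqref{eq:missing} each of them accounts for at most $e^{\Lambda n}$ colorings, and for at most half as many unless $A$ fits the template. The upper bound follows.

\emph{The lower bound.} Each optimal template that $A$ fits gives exactly $e^{\Lambda n}$ colorings of $A$. Let $\cB\ne\cB'$ be two such templates, say $B_i\ne B_i'$. By~\eqref{eq:distinct} and (S2), at least $n/(4q)$ elements of $B_i\setminus B_i'$ lie in $A$. A coloring that arises from both templates avoids color $i$ on these elements. So there are at most $(1-1/r)^{n/(4q)}e^{\Lambda n}$ such colorings, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The assumption says that $Q>r$, so Theorem~\ref{thm:stabeven} and Proposition~\ref{prop:exact} apply. By Lemma~\ref{lem:kernel}, a set fits an optimal template with kernel $H$ if and only if it equals $G\setminus H$. If $G/H\cong\F_2^t$, then the optimal templates with kernel $H$ correspond to the isomorphisms from $G/H$ onto an optimal code. Hence $N(G\setminus H)=N_t$, and the theorem follows.
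\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Part~\eqref{it:above} follows from Theorem~\ref{thm:stabq} and Proposition~\ref{prop:exact}. In part~\eqref{it:below}, Theorem~\ref{thm:stabq} gives $\kappa_{r,G}\ge e^{(\Lambda_U+\eta)n}$. By Observation~\ref{obs:container} every set $A$ satisfies $\kappa_r(A)\le r^{|A\cap K|}e^{(\Lambda_U+o(1))n}$. So an extremal set has at least $\eta n/(2\ln r)$ elements in $K$, and none of these lies in a largest sum-free set.
\end{proof}

\subsection{Optimal codes}
It remains to prove Corollary~\ref{cor:explicit} and Theorem~\ref{thm:dimension}. The case $r=8$ is an instance of Delsarte's linear programming method; compare~\cite{CZ}.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Let $C$ be a code with no zero coordinate, let $w\in C$ be uniform, and put $y=-\frac1r\sum_i(-1)^{w_i}$. Every character has mean $0$ or $1$ on $C$. Hence $\E y=0$, $\E y^3\le0$ and $\E y^2\ge1/r$. Equality holds in the last bound exactly when the coordinates are distinct functionals on $C$.

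(1) Let $r=8$ and $b=\frac32\ln2-1>0$. We claim that $\psi\ge y^2(\frac12\ln2-by)$, with equality exactly for $y\in\{-1,0,1\}$. The equalities are immediate. The integral in~\eqref{eq:psi} is convex in $y$, and its slope at $y=1$ is $2\ln2-\frac32<-b$. So it exceeds $\frac12\ln2-by$ on $(-1,1)$, which proves the claim. Therefore
\[\lambda(C)=\ln4-\E\psi\le\tfrac{31}{16}\ln2.\]
Equality holds if and only if all weights lie in $\{0,4,8\}$, the all-ones word belongs to $C$, and $|C|=16$. These are the $30$ extended Hamming codes of length $8$, so $N=N_4=30\cdot20160$.

(2) Let $C$ have dimension $t\le\rho$, and put $s=1-2^{-t}$. Jensen's inequality gives $\lambda(C)\le s\ln\frac r{2s}$, which increases with $s$ because $r/2>e$. The resulting bound $\frac r{r+1}\ln\frac{r+1}2$ is attained exactly when $t=\rho$ and all nonzero weights equal $(r+1)/2$. In that case $\E y^2=1/r$, so the coordinates are all the nonzero functionals, and conversely these give constant weight. Hence the optimal templates are the $r!$ orderings of the largest sum-free sets, and their kernel is $2G$.
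\end{proof}

The next proof uses two standard tools. One is the expression of the weight enumerator through sizes of shortened codes (see~\cite{AB}). The other is the random linear code behind the Gilbert--Varshamov bound.

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Let $d\omega=dz/(z\ln(1/z))$ on $(0,1)$, and let $\gamma$ be Euler's constant. After the substitution $z=e^{-s}$, Frullani's integral and the usual integral formula for $\gamma$ give
\[\int(z-z^j)\,d\omega=\ln j,\qquad\int(1-z-\one_{z<x})\,d\omega=\gamma+\ln\ln(1/x)=:J(x).\]
Let $C$ have dimension $t$ and codimension $k=r-t$. Put $W_C(z)=\sum_{w\in C}z^{|w|}$ and $D(C)=2^t(\lambda(C)-\lambda(\F_2^r))$. The first formula yields
\begin{equation}\label{eq:D}
D(C)=\int\Big[(1-2^{-k})(1-z)-\big(W_C(z)-2^{-k}(1+z)^r\big)\Big]\,d\omega.
\end{equation}

\emph{The lower bound on $t$.} Give the $r$ coordinates independent uniform labels in $(0,1)$, and let $Z_1<\dots<Z_r$ be the ordered labels. Let $S$ be the set of coordinates with label at most $z$. Let $C_S$ be the subcode of words supported on $S$, so that $|C_S|\ge\max\{1,2^{|S|-k}\}$. Then
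\[W_C(z)-2^{-k}(1+z)^r=\E\big[|C_S|-2^{|S|-k}\big]\ge\E\max\{0,1-2^{|S|-k}\}=\sum_{i=1}^k2^{i-1-k}\,\Prob(z<Z_i).\]
The weights $2^{i-1-k}$ sum to $1-2^{-k}$, and $\E\ln(1/Z_i)=\sum_{j=i}^r1/j$. So~\eqref{eq:D} and Jensen's inequality give
\begin{equation}\label{eq:Dupper}
D(C)\le\sum_{i=1}^k2^{i-1-k}\,\E J(Z_i)\le\sum_{i=1}^k2^{i-1-k}\Big(\gamma+\ln\sum_{j=i}^r\frac1j\Big)\le r.
\end{equation}
The terms with $i<k-\sqrt r$ contribute $o(1)$ as $r\to\infty$. So if $t\le0.42r$, then $D(C)\le J(0.58)+o(1)<0$, because $J(0.58)<-0.03$.

Suppose that also $t<\rho$. For a uniform $v\in\F_2^r$, the expected value of $\lambda(C+\langle v\rangle)$ is $\frac12(\lambda(C)+\lambda(\F_2^r))$. This exceeds $\lambda(C)$, so $C$ is not optimal.

\emph{The upper bound on $t$.} Let $t_0=\lceil0.758r\rceil$ and now $k=r-t_0$. It suffices to find a code $C_0$ of dimension $t_0$ with $D(C_0)\ge0.01$. Indeed, by~\eqref{eq:Dupper} an optimal code of dimension $t>t_0$ then satisfies $2^{-t}r\ge0.01\cdot2^{-t_0}$, and so $t\le t_0+\log_2(100r)\le0.76r$.

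By the MacWilliams identity,~\eqref{eq:D} can be written as
\[D(C)=2^{-k}\sum_{v\in C^\perp\setminus\{0\}}a_{|v|},\qquad a_j=\int\big[1-z-(1-z)^j(1+z)^{r-j}\big]\,d\omega.\]
The last integrand is at most $rz(1-z)$, so $a_j\le r$. Let $T:\F_2^k\to\F_2^r$ be a uniformly random linear map, and put
\[Y=2^{-k}\sum_{x\,:\,|Tx|>0.218r}a_{|Tx|}\le r.\]
The binary entropy of $0.218$ is less than $0.757$, and $k\le0.242r$. So, except with exponentially small probability, $|Tx|>0.218r$ for all $x\ne0$. In that event $T$ is injective and $Y=D(C_0)$, where $C_0$ is the dual of its image. It is therefore enough to show that $\E Y\ge0.016-o(1)$.

Let $\pi(z)=\Prob\big(\Bin(r,\frac{1-z}2)>0.218r\big)$. This is a decreasing function with $\pi(0)=1-o(1)$, and
\[\frac{\E Y}{1-2^{-k}}=\int\big[(1-z)\pi(0)-\pi(z)\big]\,d\omega\ge\pi(0)J(0.565)-\int_{0.565}^1\pi(z)\,d\omega.\]
For $z\ge0.565$ we have
\[\pi(z)\le\tfrac r2(1-z)\,\Prob\big(\Bin(r-1,0.2175)>0.218r-1\big),\]
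and the probability on the right is exponentially small. So the last integral is $o(1)$. Since $J(0.565)>0.016$, the bound follows.

The final statement of the theorem follows from Theorem~\ref{thm:even}, because $t=\rho$ forces $H=2G$.
\end{proof}

\section{Concluding remarks}

For $r\le5$, the extremal sets of large even order groups are unions of largest sum-free sets with no further assumption~\cite{HJ}. This already fails for $r=6$. The group $\Z_2\times\Z_5^m$ has a single largest sum-free set, and this set has $6^{n/2}<e^{0.896n}$ colorings. Three copies of it, together with three copies of a preimage of $\{2,3\}\subset\Z_5$, form a template of value $\frac12\ln3+\frac15\ln6>0.907$.

For odd $q$, Theorem~\ref{thm:threshold} requires $r$ to be large. Some restriction on $r$ is necessary, however large $|G/qG|$ is.

\begin{proposition}
There is $\eta>0$ such that, for all sufficiently large primes $q\equiv2\pmod3$ and all $\rho\ge1$, the group $G=\Z_3^2\times\Z_q^\rho$ satisfies $\kappa_{8,G}\ge e^{(\Lambda+\eta)n}$.
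\end{proposition}

\begin{proof}
The sets $\{\chi=1\}$, for the eight nonzero homomorphisms $\chi:G\to\Z_3$, form a template of value $\frac89\ln3$. If the proposition fails, there are full templates $(B_{\chi_1},\dots,B_{\chi_8})$ with $q\to\infty$ and value at least $\frac89\ln3-o(1)$. Since $\E d\to8/3$, inequality~\eqref{eq:three} shows that $\Prob(d\notin\{0,3\})\to0$.

The image of $(\chi_1/q,\dots,\chi_8/q)$ is a subgroup of $(\mathbb R/\Z)^8$, and $d$ counts the coordinates in $(\frac13,\frac23)$. Pass to a subsequence along which each vector of $\Z^8$ eventually lies inside, or eventually lies outside, the annihilators of these subgroups. The limiting annihilator contains no unit vector, and it has torsion-free quotient because $q\to\infty$. So the uniform measures converge weakly to the Haar measure of a connected subtorus on which no coordinate vanishes identically. Away from the points with a coordinate equal to $\pm\frac13$ the function $d$ is locally constant on this subtorus, and so it takes only the values $0$ and $3$ there.

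Choose a line $s\mapsto(a_1s,\dots,a_8s)$ in the subtorus with all $a_i\ne0$. As $3\nmid8$, there is a largest $a>0$ such that the number of indices with $|a_i|=a$ is not divisible by $3$. For $s$ slightly larger than $1/(3a)$ we get $3\nmid d$, a contradiction.
\end{proof}

Several questions remain open. We have no closed formula for $\Lambda$ for general $r$, and it would be interesting to close the gap between $0.42$ and $0.76$ in Theorem~\ref{thm:dimension}. When Theorem~\ref{thm:even} leaves several candidates $G\setminus H$ that are not equivalent under automorphisms of $G$, we know only that their numbers of colorings agree up to a factor $1+o(1)$. Finally, we have not determined the extremal sets below the threshold of Theorem~\ref{thm:threshold}, or for odd $q$ and small $r\ge4$.

\begin{thebibliography}{99}

\bibitem{ABKS} N.~Alon, J.~Balogh, P.~Keevash and B.~Sudakov, The number of edge colorings with no monochromatic cliques, \emph{J. London Math. Soc.} 70 (2004), 273--288.

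\bibitem{AB} A.~Ashikhmin and A.~Barg, Binomial moments of the distance distribution: bounds and applications, \emph{IEEE Trans. Inform. Theory} 45 (1999), 438--452.

\bibitem{Botler} F.~Botler, J.~Corsten, A.~Dankovics, N.~Frankl, H.~H\`an, A.~Jim\'enez and J.~Skokan, Maximum number of triangle-free edge colourings with five and six colours, \emph{Acta Math. Univ. Comenian.} 88 (2019), 495--499.

\bibitem{CZ} H.~Cohn and Y.~Zhao, Energy-minimizing error-correcting codes, \emph{IEEE Trans. Inform. Theory} 60 (2014), 7442--7450.

\bibitem{DT} A.~A.~Davydov and L.~M.~Tombak, Quasiperfect linear binary codes with distance 4 and complete caps in projective geometry, \emph{Problemy Peredachi Informatsii} 25 (1989), no.~4, 11--23.

\bibitem{DY} P.~H.~Diananda and H.~P.~Yap, Maximal sum-free sets of elements of finite groups, \emph{Proc. Japan Acad.} 45 (1969), 1--5.

\bibitem{Green} B.~Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} 15 (2005), 340--376.

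\bibitem{GR} B.~Green and I.~Z.~Ruzsa, Sum-free sets in abelian groups, \emph{Israel J. Math.} 147 (2005), 157--188.

\bibitem{HJ} H.~H\`an and A.~Jim\'enez, Maximum number of sum-free colorings in finite abelian groups, \emph{Israel J. Math.} 226 (2018), 505--534; arXiv:1710.08352.

\bibitem{LSS} H.~Liu, M.~Sharifzadeh and K.~Staden, On the maximum number of integer colourings with forbidden monochromatic sums, \emph{Electron. J. Combin.} 28 (2021); arXiv:1709.09589.

\bibitem{PS} O.~Pikhurko and K.~Staden, Exact solutions to the Erd\H{o}s--Rothschild problem, \emph{Forum Math. Sigma} 12 (2024), e8.

\bibitem{PSY} O.~Pikhurko, K.~Staden and Z.~B.~Yilma, The Erd\H{o}s--Rothschild problem on edge-colourings with forbidden monochromatic cliques, \emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 341--356.

\bibitem{PY} O.~Pikhurko and Z.~B.~Yilma, The maximum number of $K_3$-free and $K_4$-free edge 4-colorings, \emph{J. London Math. Soc.} 85 (2012), 593--615.

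\bibitem{Yuster} R.~Yuster, The number of edge colorings with no monochromatic triangle, \emph{J. Graph Theory} 21 (1996), 441--452.

\end{thebibliography}

\end{document}
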